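\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Pullback of principal bundles along split morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic $0$, the proper morphisms to a projective variety along which
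pullback preserves minimal principal bundles, and show that they are also those along which pullback
is injective on isomorphism classes of principal bundles under every affine algebraic group.
Versions are proved for separable morphisms in any characteristic and for complex analytic spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A principal bundle with reductive structure group is called minimal if it has no reduction to a smaller
reductive group, and almost minimal if every reductive subgroup to which it reduces has finite index.
In characteristic $0$, O'Sullivan \cite[Proposition~15.5]{O19} showed that almost minimality survives
pullback along a finite locally free surjection onto a connected proper scheme.
Biswas and O'Sullivan \cite[Theorems~3.10 and 3.11]{BO} extended this to morphisms $f:X'\to X$ such that
either $f_*\sO_{X'}$ is a non-zero vector bundle, or $X$ is normal and $f$ is proper and surjective.
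When $f$ is also surjective on fundamental groups, they proved that pullback is bijective on isomorphism
classes of subbundles with reductive structure group.
Here we replace these hypotheses by a weaker one, which for projective varieties $X$ is necessary as well as
sufficient: $f$ should be \emph{split}, meaning that $\sO_X\to f_*\sO_{X'}$ has an $\sO_X$-linear left inverse.
We also remove reductivity from the injectivity statement, and give a criterion in positive characteristic.

Let $k$ be an algebraically closed field, at first of characteristic $0$.
Let $X$ be a reduced connected projective $k$-scheme of positive dimension, and $f:X'\to X$ a proper
morphism with $X'$ connected. Then $f^*$ preserves almost minimality if and only if $f$ is split
(Theorem~\ref{t:alminiff} below). Our main result (Theorem~\ref{t:main} below) is the equivalence of the
following conditions:
\begin{itemize}
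\item $f$ is split and surjective on \'etale fundamental groups;
\item $f^*$ preserves minimality;
\item for every principal bundle $P$ under an affine algebraic group $G$ and every reductive $G_1\subset G$,
pullback is a bijection between the isomorphism classes of principal $G_1$-subbundles of $P$ and of $f^*P$;
\item $H^1(X,G)\to H^1(X',G)$ is injective for every affine algebraic group $G$;
\item vector bundles over $X$ with isomorphic pullbacks are isomorphic.
\end{itemize}
In \cite[Corollary~3.12]{BO} the injectivity is obtained for reductive $G$, so the fourth condition goes
further even when $X$ is a smooth curve.

The sufficiency needs neither properness nor reducedness. It holds under the hypothesis on global functions
used in \cite{BO}, as soon as one fibre of the sheaf $f_*\sO_{X'}$ is finite-dimensional
(Theorems~\ref{t:almin} and \ref{t:pull} below). The dimension of that fibre bounds the index by which
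the structure group of a minimal bundle can drop. Both cases of \cite{BO} are included, as are quotients by
finite groups and flat projective surjections, with no restriction on the singularities of $X$.
The complex analytic analogue is Theorem~\ref{t:an}.

Now let the characteristic be arbitrary. Biswas and Parameswaran \cite{BP} showed that a separable cover of
curves preserves stability of vector bundles exactly when it is surjective on fundamental groups.
We consider all vector bundles, with $X$ and $f$ as above and $f$ separable.
The first and last of the five conditions remain equivalent. They imply the third and fourth for
reductive subgroups of $\GL_n$ whose Lie algebras have invariant complements, such as the orthogonal and
symplectic groups in odd characteristic (Theorem~\ref{t:anychar} below).
In every characteristic, the bijection fails for some split $f$ surjective on fundamental groups whenever the
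Lie algebra of $G_1$ has no invariant complement in that of $G$ (Proposition~\ref{p:sharp} below).
We obtain no criterion for inseparable morphisms.

The proofs use a left inverse $\tau$ to average sections over the fibres of $f$.
The main step is to find a $\tau$ for which no polynomial invariant distinguishes a section from its average.
In characteristic $0$ this rests on a property of minimal bundles taken from \cite{BO} and \cite{O19}.
For proper schemes in any characteristic it is deduced from a study of the connected components of the fibre
powers of $f$. Luna's fundamental lemma \cite{Lun,BR} then corrects the linear average to a non-linear one.
Invariant complements were introduced into conjugacy problems by Richardson \cite{Ric}.
For non-reductive groups we use an algebraic form of the centre of mass of Riemannian geometry \cite{Kar};
compare the averaging for unipotent groups in \cite{Yek}.
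The necessity of a splitting is proved by duality, an idea familiar from Frobenius splitting \cite{MR}.

\section{Preliminaries}\label{s:prelim}

\emph{In this section $k$ is an algebraically closed field of any characteristic.}

Algebraic groups are smooth and affine over $k$, and reductive groups may be disconnected.
Representations are finite-dimensional, and connected schemes are non-empty.
We write $M_n$ for the space of $n\times n$ matrices.
For a principal $G$-bundle $P$ and an affine $G$-variety $Z$, put $P(Z)=P\times^GZ$.
A fixed point of $Z$ defines a section of $P(Z)$, denoted by the same letter.
For $H\subset G$ reductive, sections of $P(G/H)$ correspond to principal $H$-subbundles of $P$.

We use the following condition on a $k$-scheme $X$:
\begin{itemize}
\item[(H)] $H^0(X,\sO_X)$ is a henselian local $k$-algebra with residue field $k$.
\end{itemize}
The residue of a global function $a$ is then written $\overline a$.
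A connected proper $k$-scheme satisfies (H), and $\overline a$ is the value of $a$ at any closed point.

Let $f:X'\to X$ be a morphism of $k$-schemes with $X$ connected. Call $f$ \emph{$\pi_1$-surjective} if
every connected finite \'etale cover of $X$ has connected pullback.
A connected finite \'etale cover through which such an $f$ factors has degree $1$, since its pullback is
connected and has a section. We always write
\[
\sA=f_*\sO_{X'},\qquad d(f)=\min_{x\in X}\dim_{k(x)}\sA(x),
\]
where $\sA(x)=\sA_x\otimes_{\sO_{X,x}} k(x)$.
A \emph{splitting} of $f$ is an $\sO_X$-linear map $\tau:\sA\to\sO_X$ with $\tau(1)=1$.
For each vector bundle $\sV$ it defines a map
\[
\tau:H^0(X',f^*\sV)=H^0(X,\sV\otimes\sA)\longrightarrow H^0(X,\sV),
\]
natural in $\sV$ and left inverse to $f^*$. If $f$ is split, a short exact sequence of vector bundles splits
whenever its pullback does, because $\tau$ sends a retraction to a retraction (compare \cite[Lemma~2.7]{BO}).

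\begin{lem}\label{l:examples}
In each of the following cases $f$ is split and $d(f)$ is finite:
\begin{enumerate}
\item[(a)] $\sA$ is locally free of finite rank invertible in $k$;
\item[(b)] $X$ is locally noetherian and normal, $f$ is proper, and the generic fibre of $\sA$ has a residue
field $L$ whose degree over $k(X)$ is invertible in $k$;
\item[(c)] $f$ is finite and is the quotient by a finite group of order invertible in $k$;
\item[(d)] $k$ has characteristic $0$, $X$ is noetherian, and $f$ is flat, projective and surjective.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) divide the trace by the rank. In (b) use the normalised trace of $L$ over $k(X)$. It sends $\sA$ into
$\sO_X$, because $\sA$ is integral over $\sO_X$ and $X$ is normal. In (c) average over the group.
In (d) the direct image of a high power of a relatively ample line bundle is a non-zero vector bundle on which
$\sA$ acts, and we take the normalised trace of this action.
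\end{proof}

In characteristic $0$, the condition on $\sA$ in (b) says only that $f$ is surjective.

The next statement is Luna's fundamental lemma \cite{Lun}; for arbitrary characteristic see
\cite[Theorem~6.2]{BR}. As usual $Z\git G=\Spec k[Z]^G$.

\begin{lem}\label{l:luna}
Let $G$ be reductive, $\varphi:Y\to Z$ a $G$-morphism of smooth irreducible affine $G$-varieties, and
$y\in Y(k)$. Suppose that $\varphi$ is \'etale at $y$ and injective on $Gy$, and that $Gy$ and $G\varphi(y)$ are
closed. Then there is an $h\in k[Y]^G$ with $h(y)\ne0$ such that $Y_h\git G\to Z\git G$ is \'etale and
$Y_h=Z\times_{Z\git G}(Y_h\git G)$.
\end{lem}

Suppose that $X$ satisfies (H), and let $P$ be a principal bundle over $X$ under a reductive group $G$.
A section $s$ of $P(Z)$ gives a global function $q(s)$ for each $q\in k[Z]^G$.
Let $[s]$ be the $k$-point $q\mapsto\overline{q(s)}$ of $Z\git G$. The image of $z\in Z(k)$ in $Z\git G$ is
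likewise written $[z]$. Call two sections $s,s'$ of $P(Z)$ \emph{congruent}, and write $s\equiv s'$, if
\[
[(s,u)]=[(s',u)]
\]
for every affine $G$-variety $U$ and every section $u$ of $P(U)$.
This equivalence relation is preserved by $G$-morphisms. Changing one entry at a time shows that
$s_1\equiv s_1'$ and $s_2\equiv s_2'$ imply $(s_1,s_2)\equiv(s_1',s_2')$.
If $h$ is an invariant function, then congruence of sections of $P(Z_h)$ can be tested in $P(Z)$, because
$(Z_h\times U)\git G$ is open in $(Z\times U)\git G$.

\begin{lem}\label{l:lift}
With $X$ and $P$ as above, let $\varphi$ and $y$ be as in Lemma~\ref{l:luna}.
\begin{enumerate}
\item Every section $s$ of $P(Z)$ with $[s]=[\varphi(y)]$ is $\varphi(t)$ for a section $t$ of $P(Y)$ with $[t]=[y]$.
\item If $t,t'$ are sections of $P(Y)$ with $[t]=[t']=[y]$ and $\varphi(t)\equiv\varphi(t')$, then $t\equiv t'$.
\end{enumerate}
\end{lem}

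\begin{proof}
(1) By (H), the morphism $\Spec H^0(X,\sO_X)\to Z\git G$ defined by $s$ lifts to $Y_h\git G$, with the closed point
going to $[y]$. This lifting and $s$ define $t$.

(2) Both sections lie in $P(Y_h)$, since $h(t)$ and $h(t')$ are units. Invariants commute with flat base change, so
\[
(Y_h\times U)\git G=\bigl((Z\times U)\git G\bigr)\times_{Z\git G}(Y_h\git G).
\]
Hence $[(t,u)]$ is determined by $[(\varphi(t),u)]$ and $[t]$.
\end{proof}

For the rest of this section $X$ and $X'$ satisfy (H) and $\tau$ is a splitting of $f$.
Pullback of global functions is a local homomorphism, since $a\tau(b)=1$ if $b$ is inverse to $f^*a$.
Thus $[f^*s]=[s]$, and $f^*s\equiv f^*s'$ implies $s\equiv s'$. We call $\tau$ a \emph{mean} if
\begin{equation}\label{e:mean}
f^*\tau(s)\equiv s
\end{equation}
for every reductive group $G$, principal $G$-bundle $P$ over $X$, representation $W$ of $G$, and section $s$ of
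$(f^*P)(W)$. Automorphisms of a principal $G$-bundle $P$ will be regarded as sections of $P(G)$, with $G$ acting
by conjugation.

\begin{lem}\label{l:near}
Suppose that $\tau$ is a mean. Let $G$ be an algebraic subgroup of $\GL_n$, and $Q_1,Q_2$ principal $G$-bundles
over $X$ with isomorphic pullbacks. Then $Q_1$ and $Q_2$ can be realised as subbundles of one principal
$\GL_n$-bundle $P$, with $f^*Q_2=\phi(f^*Q_1)$ for an automorphism $\phi\equiv1$ of $f^*P$.
\end{lem}

\begin{proof}
Put $\sV_i=Q_i(k^n)$, and let $\phi:f^*\sV_1\to f^*\sV_2$ be induced by an isomorphism $f^*Q_1\to f^*Q_2$.
Apply \eqref{e:mean} to the product of the two frame bundles, with $s=\phi$ and auxiliary section $u=\phi^{-1}$.
It shows that $\det(\phi^{-1}\circ f^*\tau(\phi))$ has residue $1$. So $f^*\tau(\phi)$ has an inverse, whose image
under $\tau$ is inverse to $\tau(\phi)$. Identify $\sV_1$ with $\sV_2$ by $\tau(\phi)$, and let $P$ be their frame
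bundle. Now $\tau(\phi)=1$, so $\phi\equiv1$ by \eqref{e:mean}.
\end{proof}

Call $H\subset\GL_n$ \emph{complemented} if it is reductive and its Lie algebra has a complement in $M_n$ stable
under conjugation by $H$; these give the reductive pairs of \cite{Ric}.
In characteristic $0$ every reductive subgroup is complemented. In general it suffices that the trace form be
non-degenerate on the Lie algebra. This holds for $\GL_r\times\GL_{n-r}$, for $\mathrm{SL}_n$ if $n\neq0$ in $k$,
and for the orthogonal and symplectic groups if $2\ne0$ in $k$.

\begin{prop}\label{p:pair}
Suppose that $\tau$ is a mean, and let $H\subset\GL_n$ be complemented.
\begin{enumerate}
\item Pullback is injective on isomorphism classes of principal $H$-bundles.
\item Let $G$ be an algebraic group with $H\subset G\subset\GL_n$ such that pullback is injective on isomorphism
classes of principal $G$-bundles. Then for every principal $G$-bundle $P$ over $X$, pullback is a bijection between
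the isomorphism classes of principal $H$-subbundles of $P$ and of $f^*P$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Z=\GL_n/H$, with base point $o$. Let $\fm$ be an $H$-stable complement to the Lie algebra of $H$, and
$Y\subset\fm$ the set of $m$ with $1+m$ invertible. The $H$-morphism
\[
\varphi:Y\longrightarrow Z,\qquad m\longmapsto(1+m)o
\]
is \'etale at the fixed point $0$, so Lemmas~\ref{l:luna} and \ref{l:lift} apply to it.

We claim that if $P$ is a principal $\GL_n$-bundle over a scheme satisfying (H), then congruent sections $s_1,s_2$
of $P(Z)$ define isomorphic $H$-bundles $Q_1,Q_2$. Indeed $[(s_1,s_2)]=[(s_1,s_1)]=[(o,o)]$.
As $(Z\times Z)\git\GL_n=Z\git H$, this says that $[s_2]=[o]$ when $s_2$ is regarded as a section of $Q_1(Z)$.
By Lemma~\ref{l:lift}(1), $s_2=(1+m)s_1$ for a section $m$ of $Q_1(Y)$. The automorphism $1+m$ of $P$ then carries
$Q_1$ to $Q_2$.

(1) In the situation of Lemma~\ref{l:near} with $G=H$, the sections $s_i$ defining $Q_i$ satisfy
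$f^*s_2=\phi f^*s_1\equiv f^*s_1$. Hence $s_2\equiv s_1$, and the claim applies.

(2) We first construct an $H$-morphism $\ell:Z\to\fm$ whose differential at $o$ is invertible.
Take $h$ as in Lemma~\ref{l:luna}. By flat base change,
\[
(k[Y_h]\otimes\fm)^H=k[Y_h]^H\otimes_{k[Z]^H}(k[Z]\otimes\fm)^H.
\]
So the inclusion $Y_h\to\fm$ is $\sum a_i\cdot(\ell_i\circ\varphi)$, with $a_i$ invariant and $\ell_i:Z\to\fm$
equivariant. Since $Y_h\git H\to Z\git H$ is \'etale, there are $b_i\in k[Z]^H$ such that $b_i\circ\varphi-a_i$
vanishes to second order at $0$. Take $\ell=\sum b_i\ell_i$.

Let $W$ be the dual of a finite-dimensional $\GL_n$-stable subspace of $k[Z]$ which generates $k[Z]$ and contains
the components of $\ell$. Then $Z$ is closed in $W$, and $\ell$ extends to an $H$-linear map $W\to\fm$.
Its kernel $N$ is a complement to $T_oZ$. Thus
\[
\psi:\GL_n\times^HN\longrightarrow W,\qquad(g,v)\longmapsto g(o+v)
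\]
satisfies the hypotheses of Lemma~\ref{l:luna} at $y=(1,0)$.

Let $Q'$ be a principal $H$-subbundle of $f^*P$. If $P_1$ is the push forward of $P$ to $\GL_n$, then $Q'$
corresponds to a section $s$ of $(f^*P_1)(Z)\subset(f^*P_1)(W)$. We have $[\tau(s)]=[s]=[o]$, so $\tau(s)=\psi(t)$
with $[t]=[y]$. Let $t'$ be the composite of $s$ with the zero section of $\GL_n\times^HN\to Z$.
Then $[t']=[y]$ and $\psi(t')=s\equiv\psi(f^*t)$, so $t'\equiv f^*t$ by Lemma~\ref{l:lift}(2).
Projecting to $Z$, we find that $s$ is congruent to the pullback of a section of $P_1(Z)$.
By the claim, $Q'\simeq f^*Q$ for a principal $H$-bundle $Q$ over $X$. The push forward of $Q$ to $G$ has pullback
isomorphic to $f^*P$, so it is isomorphic to $P$. This proves surjectivity, and injectivity is (1).
\end{proof}

\section{Schemes in characteristic 0}\label{s:zero}

\emph{In this section $k$ is algebraically closed of characteristic $0$, and $f:X'\to X$ is a morphism of
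$k$-schemes with $X$ connected.}

We use two results recorded in \cite[Corollary~3.5 and Proposition~3.6]{BO}, where they are derived from \cite{O19}.
\begin{itemize}
\item[(A)] Suppose that $X$ satisfies (H) and that $P$ is a minimal principal $G$-bundle over $X$.
Then $P(W)$ is indecomposable for every irreducible representation $W$ of $G$, and for any representations
$W_1,W_2$ an isomorphism $P(W_1)\simeq P(W_2)$ implies $W_1\simeq W_2$.
\item[(B)] A principal bundle $P$ under an algebraic group has a principal subbundle with reductive structure group
if and only if $P(-)$ sends every short exact sequence of representations to a split sequence.
\end{itemize}
Any finite set of vector bundles over $X$ is associated to a single minimal bundle: take a minimal subbundle of
the product of their frame bundles.

If $X$ satisfies (H), call a section $s$ of a vector bundle $\sV$ \emph{negligible} if $\overline{\lambda(s)}=0$ for
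every $\lambda:\sV\to\sO_X$. This describes the maximal tensor ideal used in \cite{O19} and \cite{BO}.
Negligible sections form a subspace. They remain negligible under morphisms of vector bundles and under tensor
product with arbitrary sections.

\begin{lem}\label{l:negl}
Suppose that $X$ satisfies \textup{(H)}. Let $G$ be reductive, $P$ a principal $G$-bundle over $X$, and $W$ a
representation of $G$.
\begin{enumerate}
\item Two sections of $P(W)$ with negligible difference are congruent.
\item If $P$ is minimal, every section of $P(W)$ is the sum of an element of $W^G$ and a negligible section.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Invariants extend from closed $G$-subvarieties, so we may take $U$ in the definition of congruence to be a
representation. A homogeneous invariant of degree $m$ on $W\oplus U$ is given by an invariant linear form on the
$m$th tensor power, and $(s,u)^{\otimes m}-(s',u)^{\otimes m}$ is negligible if $s-s'$ is.

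(2) We may take $W$ irreducible, and the case $W=k$ is clear. A non-negligible section makes $\sO_X$ a direct
summand of $P(W)$, which by (A) forces $W=k$.
\end{proof}

\begin{thm}\label{t:almin}
Suppose that $f$ is split, and let $P$ be a principal $G$-bundle over $X$.
\begin{enumerate}
\item $P$ has a principal subbundle with reductive structure group if and only if $f^*P$ has one.
\end{enumerate}
Suppose also that $X$ satisfies \textup{(H)}, that $d(f)$ is finite, and that $G$ is reductive.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $P$ is minimal and $f^*P$ has a principal $G'$-subbundle with $G'$ reductive, then $[G:G']\le d(f)$.
If moreover $f$ is $\pi_1$-surjective, then $G'=G$.
\item $P$ is almost minimal if and only if $f^*P$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from (B), since a sequence of vector bundles splits if its pullback does.

(2) Put $B=k[G/G']$. The subbundle defines a morphism of $\sO_X$-algebras $\alpha:P\times^GB\to\sA$.
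Let $\rho:B\to k$ be the invariant linear form with $\rho(1)=1$.
The pairing $\rho(ab)$ is non-degenerate, because its kernel is a proper $G$-stable ideal of $B$.
Let $W\subset B$ be a finite-dimensional subrepresentation. By complete reducibility there is another, $W'$,
which the pairing identifies with $W^\vee$. Let $W''$ be spanned by $1$ and $WW'$.

By Lemma~\ref{l:negl}(2), the restriction of $\tau\alpha$ to $P(W'')$ is an invariant linear form on $W''$ plus a
negligible section. This form has the value $1$ at $1$, so it is $\rho$. Consider the composite
\[
P(W)\xrightarrow{\ \alpha\ }\sA\longrightarrow P(W')^\vee=P(W),
\]
where the second arrow sends $a$ to $\tau(a\alpha(-))$. It differs from the identity by a negligible section.
By Lemma~\ref{l:negl}(1) its determinant is a unit. Thus $P(W)$ is a direct summand of $\sA$, and $\dim W\le d(f)$.
Since $G/G'$ is affine, it follows that $[G:G']=\dim B\le d(f)$.

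Now $f$ factors through the finite \'etale cover $P(G/G')$. If $f$ is $\pi_1$-surjective, this cover has a
component of degree $1$, so $G'=G$ by minimality.

(3) Only the direct implication needs proof. Choose a minimal principal $G_0$-subbundle $P_0$ of the almost minimal
bundle $P$. Then $G_0$ has finite index in $G$. Suppose that $f^*P$ reduces to a reductive subgroup $G'$.
The finitely many $G_0$-orbits on $G/G'$ are open and closed. They decompose $X'$ into open and closed pieces, over
each of which $P_0$ reduces to a reductive group $G_0\cap gG'g^{-1}$.
The images under $\tau$ of the corresponding idempotents have sum $1$, so one of them is a unit.
The restriction of $f$ to that piece is split, and (2) shows that $G'$ has finite index.
\end{proof}

The bound in (2) is attained when $X'=P(G/G')$ with $G'$ of finite index.

\begin{prop}\label{p:mean0}
Suppose that $X$ and $X'$ satisfy \textup{(H)}, that $f$ is split and $\pi_1$-surjective, and that $d(f)$ is finite.
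Then $f$ has a mean.
\end{prop}

\begin{proof}
Let $\tau$ be a splitting, $R'=H^0(X',\sO_{X'})$ and $d=d(f)$. For $a_0,\dots,a_d$ and $b_0,\dots,b_d$ in $R'$,
the function $\det(\tau(a_ib_j))$ vanishes at a point where $\sA$ has fibre dimension $d$, so it is not a unit.
The $k$-bilinear form $\overline{\tau(ab)}$ on $R'$ therefore has finite rank. Its kernel is a proper ideal, so
the residue map vanishes on it. Hence there is an $a$ with $\overline{\tau(ab)}=\overline b$ for all $b$.
After replacing $\tau$ by $\tau(a)^{-1}\tau(a\,\cdot\,)$, we have
\[
\overline{\tau(b)}=\overline b\qquad(b\in R').
\]
Now both $f^*$ and $\tau$ preserve negligible sections, because
\[
\overline{\lambda'(f^*s)}=\overline{\tau(\lambda')(s)},\qquad
\overline{\lambda(\tau(s'))}=\overline{(f^*\lambda)(s')}
\]
for sections $s,\lambda$ of $\sV,\sV^\vee$ and $s',\lambda'$ of their pullbacks.

Write a given vector bundle as $P(W)$ with $P$ a minimal principal $G$-bundle. By Theorem~\ref{t:almin}(2), $f^*P$ is
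minimal. So each section $s$ of $(f^*P)(W)$ is an element of $W^G$ plus a negligible section.
Since $f^*\tau$ fixes the elements of $W^G$, the section $f^*\tau(s)-s$ is negligible.
Lemma~\ref{l:negl}(1) gives \eqref{e:mean}.
\end{proof}

For non-reductive groups we need a polynomial logarithm adapted to a given representation.

\begin{lem}\label{l:log}
Let $\rho:\GL_n\to\GL(W)$ be a representation. There are morphisms $\ell:M_n\to M_n$ and $c:\GL_n\to\End(W)$,
equivariant for conjugation, with $\ell(1)=0$, $d\ell_1=\mathrm{id}$, $c(1)=1$, and
\begin{equation}\label{e:log}
d\rho(\ell(g))=c(g)(\rho(g)-1)\qquad(g\in\GL_n).
\end{equation}
\end{lem}

\begin{proof}
Allow $\ell$ for the moment to be defined only on $\GL_n$. Then \eqref{e:log} is a homogeneous linear system for
$(\ell,c)$ over $k[\GL_n]$, whose module of solutions is stable under conjugation.
Over the completed local ring at $1$ it has the solution
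\[
\ell(g)=\log g,\qquad c(g)=\sum_{j\ge0}\frac{(1-\rho(g))^j}{j+1}.
\]
By flatness of completion there is a solution over $k[\GL_n]$ with the same $1$-jet at $1$.
This jet is invariant, so the Reynolds operator gives an equivariant solution with that jet.
Multiplying $\ell$ and $c$ by a power of the determinant makes $\ell$ regular on $M_n$, and does not change
$\ell(1)$, $d\ell_1$ or $c(1)$.
\end{proof}

\begin{thm}\label{t:pull}
Suppose that $X$ and $X'$ satisfy \textup{(H)}, that $f$ is split and $\pi_1$-surjective, and that $d(f)$ is finite.
Let $G$ be any affine algebraic group.
\begin{enumerate}
\item Two principal $G$-bundles over $X$ with isomorphic pullbacks are isomorphic.
\item For every principal $G$-bundle $P$ over $X$ and reductive $G_1\subset G$, pullback is a bijection between the
isomorphism classes of principal $G_1$-subbundles of $P$ and of $f^*P$.
\end{enumerate}
\end{thm}

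\begin{proof}
Let $\tau$ be a mean. By Proposition~\ref{p:pair}(2) it is enough to prove (1).

The group $G$ is the stabiliser of a vector $v$ in a representation $\rho:\GL_n\to\GL(W)$, for some $n$.
To recall why, write $G\subset\GL_m$ by Chevalley's theorem as the stabiliser of a line, on which it acts by a
character $\chi$. The graph of $\chi$ is the stabiliser of a vector in a representation of $\GL_m\times\GL_1$.
This representation is a summand of the restriction of one of $\GL_{m+1}$, and $\GL_m\times\GL_1$ is itself the
stabiliser of an idempotent in $M_{m+1}$.

Take $Q_1$, $Q_2$, $P$ and $\phi\equiv1$ as in Lemma~\ref{l:near}. The vector $v$ defines a section $v_i$ of
$Q_i(W)=P(W)$, which determines the subbundle $Q_i$, and $\rho(\phi)f^*v_1=f^*v_2$.
We need an automorphism $z$ of $P$ with $\rho(z)v_2=v_1$.

Choose $\ell$ and $c$ as in Lemma~\ref{l:log}. Let $D$ be the space of polynomial maps $M_n\to M_n$ of degree at most
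that of $\ell$, with $\GL_n$ acting by conjugation. The morphism $\Theta:\GL_n\to D$ given by $\Theta(g)(z)=\ell(zg)$
is equivariant. The section $F=\tau(\Theta(\phi))$ of $P(D)$ therefore satisfies
\[
f^*F\equiv\Theta(\phi)\equiv\Theta(1)=\ell .
\]
The variety
\[
Y=\{(u,z)\in D\times\GL_n\mid u(z)=0\}
\]
is a vector bundle over $\GL_n$. Its projection to $D$ is \'etale at the fixed point $(\ell,1)$, since $d\ell_1$ is
invertible. Apply Lemma~\ref{l:lift}(1) over $X$ and Lemma~\ref{l:lift}(2) over $X'$.
We obtain an automorphism $z$ of $P$ with $F(z)=0$ and $f^*z\equiv1$. Put $g=(f^*z)\phi$.
Evaluation at $z$ is $\sO_X$-linear on $P(D)$, and so commutes with $\tau$. Thus
\[
g\equiv1,\qquad\tau(\ell(g))=0 .
\]
Let $\delta=\rho(z)v_2-v_1$. Then $f^*\delta=(\rho(g)-1)f^*v_1$, and \eqref{e:log} gives
\[
c(g)f^*\delta=d\rho(\ell(g))f^*v_1 .
\]
Applying $\tau$, we get $\tau(c(g))\delta=d\rho(\tau(\ell(g)))v_1=0$.
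But $f^*\tau(c(g))\equiv c(g)\equiv1$, so the determinant of $\tau(c(g))$ is a unit. Hence $\delta=0$.
\end{proof}

The finiteness of $d(f)$ cannot be dropped. Let $X'$ be the complement of the zero section in a non-torsion line
bundle of degree $0$ over an elliptic curve $X$. All the other hypotheses hold, but the line bundle has trivial
pullback.

\section{Proper schemes in arbitrary characteristic}\label{s:proper}

\emph{In this section $k$ is algebraically closed, of any characteristic unless one is specified, and
$f:X'\to X$ is a morphism of connected proper $k$-schemes.}

We begin with a substitute for Proposition~\ref{p:mean0}. Suppose that $f$ is finite and $\pi_1$-surjective, with a
splitting $\tau$. Points will mean closed points. Write $X'_m$ for the $m$-fold fibre power of $X'$ over $X$.
It is proper, so the values of a regular function on it are locally constant.
For $i\in X'$ above $y$, let $w_i\in k$ be the image under $\tau:\sA(y)\to k$ of the idempotent of $i$.
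The $w_i$ in each fibre have sum $1$.

Let $\Lambda$ be the finite-dimensional space of locally constant functions $K:X'_2\to k$.
For $y\in X$, write $K_y$ for the matrix $(K(i,j))$ and $w_y$ for the diagonal matrix $(w_i)$, both indexed by the
points above $y$. The formula
\[
(K*K')_y=K_yw_yK'_y
\]
defines an associative product on $\Lambda$. Indeed, regard $K$ and $K'$ as linear combinations of idempotent
sections of $\sA\otimes\sA$. Then $K*K'$ gives the values of the regular function obtained by applying $\tau$ to the
middle factor of $(K\otimes1)(1\otimes K')$.

\begin{lem}\label{l:kernel}
For $K\in\Lambda$ and $y\in X$, the matrix $K_yw_y$ has at most one non-zero eigenvalue, counted with multiplicity.
\end{lem}

\begin{proof}
The non-unital subalgebra generated by $K$ contains an idempotent $e$ which acts as the identity on the high powers
of $K$. Then $e_yw_y$ is the projection onto the sum of the generalised eigenspaces of $K_yw_y$ for non-zero
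eigenvalues. Let $t$ be its rank. This is also the rank of $e_y$, since $e_y=e_yw_ye_y$.
Write $e=\sum a_r\otimes b_r$ locally on $X$. For an indeterminate $\xi$,
\[
(1-\xi)^t=\det(1-\xi e_yw_y)=\det\bigl(\delta_{rs}-\xi\,\tau(b_ra_s)(y)\bigr).
\]
The coefficients are regular functions of $y$ with finitely many values, so $t$ is independent of $y$.
We may suppose that $t\ge1$.

Let $E\subset X'_2$ consist of the pairs $(i,j)$ for which the rows $i$ and $j$ of $e_y$ are equal.
It is an equivalence relation. Its complement is the image of the closed subset $e(i,l)\ne e(j,l)$ of $X'_3$, so $E$
is open. Since the rank is always $t$, the set $E$ is also the image of the closed subset of $X'_{2t+2}$ formed by the
$(i,j,l_1,\dots,l_t,m_1,\dots,m_t)$ with
\[
\det(e(l_r,m_s))\ne0,\qquad e(i,m_s)=e(j,m_s)\quad(1\le s\le t).
\]
So $E$ is closed, and it defines an idempotent section $\epsilon$ of $\sA\otimes\sA$.

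The function $(1\otimes\tau)(\epsilon)$ on $X'$ has constant value. Hence the sum of the $w_j$ is the same for all
equivalence classes. It is non-zero, because the sum over a fibre is $1$.
Let $\sA_1\subset\sA$ be the coherent subalgebra defined by $\epsilon(a\otimes1-1\otimes a)=0$.
Over the completed local ring $\widehat\sO$ at $y$, the algebra $\sA$ is a product of algebras $A_c$ indexed by the
classes above $y$. Here $\epsilon=\sum1_c\otimes1_c$, and each $\tau(1_c)$ is a unit.
If $a\in A_c$ satisfies $a\otimes1_c=1_c\otimes a$, applying $1\otimes\tau$ shows that $a$ lies in
$\widehat\sO1_c\simeq\widehat\sO$. Thus $\Spec\sA_1$ is a finite \'etale cover of $X$, whose degree is the number of
classes in a fibre. It is connected, because $X'$ maps onto it. By $\pi_1$-surjectivity its degree is $1$.
All rows of $e_y$ are therefore equal, and $t=1$.
\end{proof}

Call $f$ \emph{separable somewhere} if $\sA(x)$ is reduced for some closed point $x$ of $X$.
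This holds for a dominant morphism of integral schemes with separable extension of function fields.

\begin{prop}\label{p:meanp}
If $f$ is $\pi_1$-surjective and separable somewhere, then every splitting $\tau$ of $f$ is a mean.
\end{prop}

\begin{proof}
Replacing $X'$ by $\Spec\sA$ preserves the hypotheses, and does not change the $X$-morphisms from $X'$ to a scheme
affine over $X$. So we may suppose $f$ finite. Let $S$ be the fibre above a point $x$ with $\sA(x)$ reduced.

Consider a function $\mu:S\to k$ with sum $1$, and let $I$ be its support. In the fibre power of $X'$ indexed by $I$,
let $C_I$ be the connected component containing the point $(i)_{i\in I}$.
Suppose that the coordinates indexed by distinct $a,b\in I$ agree at some point of $C_I$. Then:
\begin{itemize}
\item[$(*)$] a tuple in $I^m$ stays in the same connected component of $X'_m$ when any of its entries equal to $a$
are replaced by $b$.
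\end{itemize}
Indeed the two tuples define morphisms $C_I\to X'_m$ which agree at a point. In this situation we may \emph{merge}
$a$ into $b$: replace $\mu_b$ by $\mu_a+\mu_b$ and $\mu_a$ by $0$. This makes the support smaller.
Starting from $(w_i)_{i\in S}$, merge as long as possible. Let $\nu$ be the result, $T$ its support, and $t=|T|\ge1$.

We show that $t=1$. Suppose that $t\ge2$, and let $C\subset X'_t$ be the union of the translates of $C_T$ under
permutations of the coordinates. As no further merge is possible, each point of $C$ has pairwise distinct
coordinates. For a function $\mu$ on a fibre of $f$, and $i,j$ in that fibre, put
\[
\kappa_\mu(i,j)=\sum_L\prod_{l\in L}\mu_l ,
\]
where $L$ runs over the subsets of the fibre with $t-2$ elements such that $(i,j,L)$ lies in $C$.

The function $\kappa_w$ on $X'_2$ is locally constant. To see this, let $\Sigma$ be the group of permutations of the
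last $t-2$ coordinates. It acts freely on the points of $C$. Above an affine open subset of $X$ there is therefore a
section $\beta$ of $\sA^{\otimes t}$, supported on $C$, such that $\sum_{\sigma\in\Sigma}\sigma\beta$ is the idempotent
of $C$. Evaluate $(1\otimes1\otimes\tau^{\otimes(t-2)})(\beta)$ at $(i,j)$ by decomposing $\sA(y)^{\otimes(t-2)}$ into
local factors. Since $\tau^{\otimes(t-2)}$ is symmetric, the factors in the $\Sigma$-orbit corresponding to $L$
contribute together $\prod_{l\in L}w_l$. The value is thus $\kappa_w(i,j)$. So $\kappa_w$ is a regular function on
$(X'_2)_{\mathrm{red}}$, as required.

A merge of $a$ into $b$ does not change $\kappa_\mu(i,j)$ for $i,j$ in the new support. Indeed by $(*)$ no subset
$L\subset I$ in the sum contains both $a$ and $b$, and replacing $a$ by $b$ matches those containing $a$ with those
containing $b$. Hence for distinct $i,j\in T$,
\[
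\kappa_w(i,j)=\kappa_\nu(i,j)=\prod_{l\in T\setminus\{i,j\}}\nu_l\ne0,
\]
while $\kappa_w(i,i)=0$. Let $K\in\Lambda$ be the characteristic function of the set where $\kappa_w=0$.
Its restriction to $T\times T$ is the identity matrix, so $K_x\operatorname{diag}(\nu)$ has $t$ non-zero eigenvalues.

On the other hand, a merge from $\mu$ to $\mu'$ does not change the non-zero eigenvalues of
$K_x\operatorname{diag}(\mu)$. For let $r$ be the matrix of the retraction $I\to I'=I\setminus\{a\}$ sending $a$ to $b$.
Then $K|_I=r^{\mathsf T}K|_{I'}\,r$ by $(*)$, and $r\operatorname{diag}(\mu)r^{\mathsf T}=\operatorname{diag}(\mu')$,
and reversing the order of a product of two matrices preserves its non-zero eigenvalues.
So $K_xw_x$ has $t$ non-zero eigenvalues, contradicting Lemma~\ref{l:kernel}.

Thus $T=\{j\}$ and $\nu_j=1$. Let $s$ and $u$ be sections of $(f^*P)(W)$ and $(f^*P)(U)$, and $q$ an invariant
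function on $W\times U$. For $\mu$ with support $I$, the expression
\[
q\Bigl(\sum_{i\in I}\mu_is(x_i),\,u(x_0)\Bigr)
\]
is a regular function of the point $(x_0,(x_i)_{i\in I})$ of a fibre power. By $(*)$, a merge therefore does not change
$q(\sum\mu_is(i),u(j))$. Since $\sA(x)$ is reduced, $\tau(s)(x)=\sum_{i\in S}w_is(i)$. Hence
$q(f^*\tau(s),u)$ and $q(s,u)$ have the same value at $j$, and so the same residue.
\end{proof}

For the converse results we impose the following condition:
\begin{itemize}
\item[(R)] every coherent $\sO_X$-module is a quotient of a vector bundle, and no closed point is an associated point
of $X$.
\end{itemize}
It holds if $X$ is reduced and projective of positive dimension. Its second part excludes examples such as
$\Spec k\to\Spec k[\varepsilon]/(\varepsilon^2)$, which is not split although all principal bundles on both sides are
trivial.

\begin{prop}\label{p:crit}
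Suppose that $X$ satisfies \textup{(R)}. Then $f$ is split if and only if $H^1(X,\sV)\to H^1(X',f^*\sV)$ is injective
for every vector bundle $\sV$ over $X$.
\end{prop}

\begin{proof}
The direct implication was noted in Section~\ref{s:prelim}. Assume the injectivity. Then
$H^1(X,\sV)\to H^1(X,\sV\otimes\sA)$ is injective too, since pullback factors through it.

Let $\omega$ be the dualising complex of $X$ over $k$. Since $R\mathcal Hom(\omega,\omega)=\sO_X$, Grothendieck duality
\cite{Har} gives, naturally in the coherent sheaf $\sF$,
\[
\Hom(\sF,\sO_X)=\Hom(\sF\otimes^L\omega,\omega)=H^0(X,\sF\otimes^L\omega)^\vee .
\]
The local rings at closed points have depth at least $1$, so by local duality $\omega$ has cohomology only in negative
degrees. Represent it by a complex of vector bundles in negative degrees. Discarding the terms of degree less than
$-\dim X-1$ does not change the group on the right. If $L$ is the dual of the remaining complex, then $L$ is a bounded
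complex of vector bundles in positive degrees, and
\[
\Hom(\sF,\sO_X)=\Hom_{D(X)}(L,\sF)^\vee .
\]
Write $\eta:\sO_X\to\sA$ for the unit. It is enough to show that any $\alpha:L\to\sO_X$ in $D(X)$ with $\eta\alpha=0$
is zero, for then $\Hom(\sA,\sO_X)\to\Hom(\sO_X,\sO_X)$ is surjective.

By (R) there is a quasi-isomorphism $M\to L$, with $M$ a bounded above complex of vector bundles, on which $\alpha$ is a
morphism of complexes and $\eta\alpha$ is null-homotopic. For every coherent $\sF$, the complex $M\otimes\sF$ is
quasi-isomorphic to $L\otimes\sF$, and so is exact in degrees $\le0$. Hence $\sN=M^1/dM^0$ is a vector bundle, and
\[
0\longrightarrow M^0/dM^{-1}\longrightarrow M^1\longrightarrow\sN\longrightarrow0
\]
is exact. Now $\alpha$ is a map $M^0/dM^{-1}\to\sO_X$ such that $\eta\alpha$ extends to $M^1$.
The obstruction to extending $\alpha$ lies in $H^1(X,\sN^\vee)$ and vanishes in $H^1(X,\sN^\vee\otimes\sA)$.
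It is therefore zero, and $\alpha$ is null-homotopic.
\end{proof}

Over a proper $k$-scheme, an exact sequence of vector bundles
\begin{equation}\label{e:ext}
0\longrightarrow\sV\longrightarrow\sE\longrightarrow\sO\longrightarrow0
\end{equation}
splits as soon as $\sE\simeq\sV\oplus\sO$, because counting dimensions shows that $H^0(\sE)\to H^0(\sO)$ is surjective.
This is a form of Miyata's theorem \cite{Miy}.

\begin{prop}\label{p:nec}
Suppose that $X$ satisfies \textup{(R)}, and that vector bundles over $X$ with isomorphic pullbacks are isomorphic.
Then $f$ is split and $\pi_1$-surjective.
\end{prop}

\begin{proof}
If the pullback of a sequence \eqref{e:ext} over $X$ splits, then $\sE\simeq\sV\oplus\sO_X$, so the sequence splits.
By Proposition~\ref{p:crit}, $f$ is split.

Suppose that $f$ is not $\pi_1$-surjective. Then the image $\Delta$ of $\pi_1(X')$ in some finite quotient $\Gamma$ of
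$\pi_1(X)$ has index $d>1$. Write
\[
(\xi-1)(\xi-2)\cdots(\xi-d)=p_1(\xi)-p_2(\xi),
\]
where $p_1,p_2$ have non-negative integer coefficients. Using products and disjoint unions, form the $\Gamma$-sets
$S_i=p_i(\Gamma/\Delta)$. A subgroup of $\Delta$ has between $1$ and $d$ fixed points on $\Gamma/\Delta$, and so has
equally many on $S_1$ and $S_2$. By Burnside's theorem, $S_1$ and $S_2$ are isomorphic as $\Delta$-sets.

For an element of $\Gamma$, the difference of the numbers of fixed points on $S_1$ and $S_2$ is $0$ if it fixes a point
of $\Gamma/\Delta$, and $(-1)^dd!$ otherwise. The second case occurs, since the conjugates of $\Delta$ do not cover
$\Gamma$. Averaging shows that $S_1$ and $S_2$ have different numbers of orbits.
The corresponding finite \'etale covers of $X$ thus have isomorphic pullbacks but different numbers of connected
components. The direct images of their structure sheaves have isomorphic pullbacks, but their restrictions to
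$X_{\mathrm{red}}$ have spaces of sections of different dimensions. This contradicts the hypothesis.
\end{proof}

\begin{thm}\label{t:alminiff}
Suppose that $k$ has characteristic $0$ and that $X$ satisfies \textup{(R)}. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is split;
\item[(b)] a principal bundle over $X$ has a principal subbundle with reductive structure group whenever its pullback
has one;
\item[(c)] the pullback of every almost minimal principal bundle is almost minimal.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{t:almin}, (a) implies (b) and (c). For the converses, take a sequence \eqref{e:ext} over $X$ with split
pullback. By Proposition~\ref{p:crit} it is enough to show that it splits.

The sequence is associated to a principal $(k^n\rtimes\GL_n)$-bundle whose pullback reduces to $\GL_n$.
If (b) holds, it splits by (B).

Suppose that (c) holds. Write $\sE=P(W_1)$ and $\sV\oplus\sO_X=P(W_2)$ with $P$ a minimal principal $G$-bundle.
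Then $f^*P$ has a minimal principal $G'$-subbundle with $G'$ of finite index. By (A) over $X'$, the representations $W_1$
and $W_2$ are isomorphic over $G'$. So $\sE$ and $\sV\oplus\sO_X$ become isomorphic over the finite \'etale cover
$P(G/G')$, and \eqref{e:ext} splits there. This cover is split by Lemma~\ref{l:examples}(a), so \eqref{e:ext} splits
over $X$.
\end{proof}

\begin{cor}
In characteristic $0$, an integral projective $k$-scheme $X$ is normal if and only if pullback to its normalisation
preserves almost minimality.
\end{cor}

\begin{proof}
We may suppose that $\dim X>0$. The kernel of a splitting of the normalisation is a torsion subsheaf of the torsion-free
sheaf $\sA$. So the normalisation is split only if it is an isomorphism.
\end{proof}

\begin{thm}\label{t:main}
Suppose that $k$ has characteristic $0$ and that $X$ satisfies \textup{(R)}. The following are equivalent:
\begin{enumerate}
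\item[(a)] $f$ is split and $\pi_1$-surjective;
\item[(b)] the pullback of every minimal principal bundle is minimal;
\item[(c)] for every affine algebraic group $G$, reductive $G_1\subset G$ and principal $G$-bundle $P$ over $X$, pullback
is a bijection between the isomorphism classes of principal $G_1$-subbundles of $P$ and of $f^*P$;
\item[(d)] for every affine algebraic group $G$, pullback is injective on isomorphism classes of principal $G$-bundles;
\item[(e)] pullback is injective on isomorphism classes of vector bundles.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:pull} shows that (a) implies (c) and (d). Clearly (c) implies (b), and (d) implies (e).
To deduce (e) from (b), associate two given vector bundles to one minimal bundle and apply (A) over $X'$.
Finally (e) implies (a) by Proposition~\ref{p:nec}.
\end{proof}

\begin{thm}\label{t:anychar}
Let $k$ have any characteristic, and suppose that $f$ is separable somewhere. Each of the following conditions implies
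the next, and if $X$ satisfies \textup{(R)} they are equivalent:
\begin{enumerate}
\item[(a)] $f$ is split and $\pi_1$-surjective;
\item[(b)] for all $n$ and all complemented subgroups $G_1\subset G$ of $\GL_n$, pullback is injective on isomorphism
classes of principal $G$-bundles $P$ over $X$, and for each $P$ it is a bijection between the isomorphism classes of
principal $G_1$-subbundles of $P$ and of $f^*P$;
\item[(c)] pullback is injective on isomorphism classes of vector bundles.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{p:meanp} and \ref{p:pair} show that (a) implies (b). Taking $G=\GL_n$ gives (c).
Under (R), Proposition~\ref{p:nec} shows that (c) implies (a).
\end{proof}

With $G_1=\GL_r\times\GL_{n-r}$, condition (b) shows that $f^*$ preserves indecomposability.
By Lemma~\ref{l:examples}(b), all of this applies to any $\pi_1$-surjective finite cover of normal proper varieties whose
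degree is prime to the characteristic. The separability hypothesis cannot simply be omitted: the relative Frobenius of an
ordinary elliptic curve in characteristic $p$ is a $\mu_p$-torsor, so it is split and $\pi_1$-surjective, but it
trivialises a line bundle of order $p$.

We end the section with the necessity of invariant complements.

\begin{prop}\label{p:sharp}
Let $G_1\subset G$ be algebraic groups whose Lie algebras $\fg_1\subset\fg$ are such that $\fg_1$ has no $G_1$-stable
complement. Then there are a reduced connected projective curve $X$, a finite morphism $f$ which is split,
$\pi_1$-surjective and separable somewhere, and a principal $G$-bundle $P$ over $X$, such that some principal
$G_1$-subbundle of $f^*P$ is not isomorphic to a pullback.
\end{prop}

\begin{proof}
Choose $g_1,\dots,g_r\in G_1(k)$ such that every linear map $\fg/\fg_1\to\fg$ commuting with them is $G_1$-equivariant.
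Form a nodal curve $X_0$ by identifying $r$ pairs of points of $\mathbb P^1$, and glue the trivial $G_1$-bundle by the
$g_i$ to get a bundle $Q$ over $X_0$. Then $Q(\fg)\to Q(\fg/\fg_1)$ has no right inverse over $X_0$.
Attach a projective line to $X_0$ at one point to get $X$, and extend $Q$ trivially over it.
Let $\sM$ be the direct image on $X$ of the dual of $Q(\fg/\fg_1)|_{X_0}$. Put $X'=\Spec(\sO_X\oplus\sM)$ with $\sM^2=0$.
Then $f$ is a universal homeomorphism with a section $X\subset X'$, and is an isomorphism outside $X_0$.
Let $P$ be the push forward of $Q$ to $G$.

The $G_1$-subbundles of $f^*P$ which restrict to $Q$ on $X$ are parametrised by $H^0(X,\sM\otimes Q(\fg/\fg_1))$, with
$f^*Q$ corresponding to $0$. The automorphisms of $f^*P$ which are the identity on $X$ form the group
$H^0(X,\sM\otimes Q(\fg))$, which acts on these subbundles by translation. Let $Q'$ correspond to the identity
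endomorphism of $Q(\fg/\fg_1)|_{X_0}$. If $Q'$ were isomorphic to a pullback, there would be an isomorphism $f^*Q\to Q'$
equal to the identity on $X$. The induced automorphism of $f^*P$ would give a right inverse of
$Q(\fg)\to Q(\fg/\fg_1)$ over $X_0$.
\end{proof}

For $G$ reductive in characteristic $0$, this applies to every non-reductive $G_1$. Indeed let $e\neq0$ lie in the Lie
algebra $\mathfrak u$ of the unipotent radical of $G_1$. The Jacobson--Morozov theorem gives $e\in[e,[e,\fg]]$.
A stable complement would give $e\in[e,[e,\fg_1]]\subset[e,\mathfrak u]$, which is impossible as $\mathfrak u$ is
nilpotent. For reductive $G$, the reductive subgroups are thus exactly the $G_1$ for which the conclusion of
Theorem~\ref{t:pull}(2) always holds. We do not determine these $G_1$ when $G$ is not reductive.

\section{Complex analytic spaces}

Let $X$ be a complex analytic space and $G$ an affine algebraic group over $\C$. By a principal $G$-bundle over $X$ we
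mean a holomorphic principal $G_{\mathrm{an}}$-bundle. Condition (H), splittings, $d(f)$ and $\pi_1$-surjectivity are
defined as for schemes. For $X$ non-empty, (H) says that every holomorphic function on $X$ is constant on
$X_{\mathrm{red}}$; see \cite[Section~4]{BO}.

\begin{thm}\label{t:an}
Theorems~\ref{t:almin} and \ref{t:pull} hold, with $k=\C$, for morphisms of complex analytic spaces.
\end{thm}

\begin{proof}
For an affine $G$-variety $Z$, put $P(Z)=P\times^{G_{\mathrm{an}}}Z_{\mathrm{an}}$.
For an affine $\C$-scheme $T$ of finite type, morphisms $X\to T_{\mathrm{an}}$ correspond to homomorphisms
$\C[T]\to H^0(X,\sO_X)$. Analytification also preserves fibre products.
The definition of congruence and the proof of Lemma~\ref{l:lift} therefore apply unchanged.
Lemmas~\ref{l:luna} and \ref{l:log} concern only algebraic groups and varieties. The analytic forms of (A) and (B) are
\cite[Corollary~4.9 and Proposition~4.10]{BO}. Beyond these, the proofs of Lemma~\ref{l:near}, Proposition~\ref{p:pair}
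and the results of Section~\ref{s:zero} use only the formation of associated bundles and the projection formula for
vector bundles, both of which are available for analytic spaces.
\end{proof}

Theorem~\ref{t:an} contains \cite[Theorems~4.13 and 4.14]{BO}. If $f_*\sO_{X'}$ is a non-zero vector bundle, the
normalised trace is a splitting. If $X$ is connected and normal and $f$ is proper and surjective, restrict functions to a
reduced irreducible component of $X'$ which maps onto $X$. The direct image of its structure sheaf is locally free
outside an analytic subset of codimension at least two \cite[Lemma~2.4]{BO}, and the normalised trace extends across that
subset because $X$ is normal. Thus $f$ is split, and $d(f)$ is finite by Grauert's coherence theorem.

\end{document}
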